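# A one-step induction for the correlations between polarized erasure channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bastani Parizi and Telatar proved that, after $n$ polarization steps of a binary erasure channel, almost every synthetic channel has superexponentially small correlation with all the others. We derive this from a deterministic inequality: a synthetic channel with erasure probability $Z$ has correlation $\rho$ with any other satisfying $\rho^4\le Z(1-Z)/4$. The inequality is sharp, and its proof is a single short induction. It also gives the true decay rate, $2^{-N^{1/2+o(1)}}$ with $N=2^n$, and shows that the ratio of the block erasure probability to the union bound tends to $1$ at every fixed rate below capacity. The proofs use only textbook probability.

## 1. Setting and results

Fix $0<\epsilon<1$. Applying Arıkan's transform [1] $n$ times to the binary erasure channel $\mathrm{BEC}(\epsilon)$ gives $N=2^n$ erasure channels, indexed by $s\in\{-,+\}^n$. As in [3], the joint law of their erasure indicators $E_s$ is defined recursively. At level $0$ there is one Bernoulli$(\epsilon)$ variable. Given the level-$n$ vector $(E_s)$, take an independent copy $(E'_s)$ of the whole vector and put

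$$
E_{s+}=E_sE'_s,\qquad 1-E_{s-}=(1-E_s)(1-E'_s). \tag{1}
$$

For words $s,t$ of the same length, write

$$
Z_s=\mathbb E[E_s],\qquad V_s=\operatorname{Var}(E_s)=Z_s(1-Z_s),\qquad 
\rho(s,t)=\frac{\operatorname{Cov}(E_s,E_t)}{\sqrt{V_sV_t}} .
$$

By (1), $Z_{s+}=Z_s^2$ and $1-Z_{s-}=(1-Z_s)^2$. In particular $0<Z_s<1$.

Let $S_1,S_2,\dots$ be independent uniform signs, and let $S^n=S_1\cdots S_n$.

For an information set $A\subseteq\{-,+\}^n$, let

$$
P_e(A)=\mathbb P(E_s=1\text{ for some }s\in A).
$$

This is the block error probability of successive cancellation decoding when, as in [3], an erasure counts as an error. Let $A_{n,R}$ consist of $\lceil NR\rceil$ indices with the smallest $Z_s$. The union bound for this code is $P(N,R,\epsilon)=\sum_{s\in A_{n,R}}Z_s$.

### Previously known results

The main theorem of Bastani Parizi and Telatar [3, Theorem 1] states that, for every $\alpha>0$,

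$$
\lim_{n\to\infty}\mathbb P\Big(\max_{t\ne S^n}\rho(S^n,t)\le 2^{-(1+\alpha)n}\Big)=1. \tag{2}
$$

They deduce [3, Theorem 2] that, for $0<R<1-\epsilon$, $0<\delta<1$ and all large $n$,

$$
(1-\delta)\,P\big(N,(1-\delta)R,\epsilon\big)\le P_e(A_{n,R})\le P(N,R,\epsilon). \tag{3}
$$

Their proof of (2) is the only one I know of. It has four stages.

1. Derive an exact four-case recursion for $\rho$.
2. Prove that $\rho$ is nonnegative and monotone along the recursion, and classify the equality cases.
3. Handle pairs whose common prefix is longer than a threshold of order $\log n$, by citing the fast polarization theorem of Arıkan and Telatar [2].
4. Handle the remaining pairs by an argument about runs of equal signs, which shows that the correlations become small, and then bootstrap this to superexponential decay.

Mori and Tanaka [4] and Shuval and Tal [6] also study pairs of synthetic channels, in order to compute finite-length bounds on the error probability.

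### What is new

We replace these four stages by one inequality, which holds for every pair at every length.

**Theorem 1.** *For all $\epsilon\in(0,1)$, all $n$, and all distinct $s,t\in\{-,+\}^n$,*

$$
\rho(s,t)^2\le \tfrac12\sqrt{V_s}.
$$

The right side does not depend on $t$. So (2) reduces to the familiar fact that $V_{S^n}$ is very small. That fact is also an input to [3], and we include its short proof. We obtain stronger forms of both (2) and (3).

**Theorem 2.** *Almost surely, as $n\to\infty$,*

$$
\max_{t\ne S^n}|\rho(S^n,t)|=2^{-N^{1/2+o(1)}}.
$$

*In particular, (2) holds for every $\alpha>0$.*

**Theorem 3.** *Let $0<R<1-\epsilon$ and $0<\beta<1/2$. For all large $n$,*

$$
\big(1-2^{-N^\beta}\big)\,P(N,R,\epsilon)\le P_e(A_{n,R})\le P(N,R,\epsilon).
$$

*In particular, (3) holds, even with $R$ in place of $(1-\delta)R$.*

## 2. Proof of Theorem 1

We work with the variance of $E_s$ that is explained by $E_t$:

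$$
q(s,t)=\operatorname{Var}\big(\mathbb E[E_s\mid E_t]\big).
$$

Up to normalization, this is the square of Pearson's classical correlation ratio (see [5]). Since $E_t$ takes two values, $\mathbb E[E_s\mid E_t]$ is an affine function of $E_t$, and its slope is $\operatorname{Cov}(E_s,E_t)/V_t$. Hence $q(s,t)=\rho(s,t)^2V_s$, and the theorem is equivalent to

$$
q(s,t)\le\tfrac12V_s^{3/2}\qquad(s\ne t). \tag{4}
$$

We use induction on $n$, for all $\epsilon$ at once. At level $0$ there are no distinct pairs.

Assume (4) at level $n$, and consider a distinct pair at level $n+1$. By (1), complementing all the indicators exchanges $+$ with $-$ and $\epsilon$ with $1-\epsilon$. It preserves variances and correlations. We may therefore assume that the first word ends in $+$. Write the pair as $(s+,\,t\tau)$ with $\tau\in\{-,+\}$, and put $z=Z_s$. Then

$$
V_{s+}=z^2(1-z^2)=V_s\cdot z(1+z). \tag{5}
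$$

**Case $s=t$.** Here $\tau=-$. Since $E_{s+}\le E_{s-}$, their covariance is $Z_{s+}(1-Z_{s-})=z^2(1-z)^2$. Also $V_{s-}=(1-z)^2z(2-z)$. Thus

$$
\rho(s+,s-)^2=\frac{z(1-z)}{(1+z)(2-z)}=\frac{V_s}{2+V_s}, \tag{6}
$$

a formula that also appears in [3]. This is at most $\frac12z(1-z)\le\frac12 z\sqrt{1-z^2}=\frac12\sqrt{V_{s+}}$, as required.

**Case $s\neq t$.** Put $Y=\mathbb E[E_s\mid E_t]$ and $Y'=\mathbb E[E'_s\mid E'_t]$. These are independent, each with mean $z$ and variance $q=q(s,t)$. Independence of the two copies gives

$$
\mathbb E[E_{s+}\mid E_t,E'_t]=YY'.
$$

For either sign $\tau$, the variable $E_{t\tau}$ is a function of $(E_t,E'_t)$. Hence $\mathbb E[E_{s+}\mid E_{t\tau}]=\mathbb E[YY'\mid E_{t\tau}]$. Conditional expectation does not increase variance, so

$$
q(s+,t\tau)\le\operatorname{Var}(YY')=(z^2+q)^2-z^4=q\,(2z^2+q). \tag{7}
$$

By induction, $q\le\frac12V_s^{3/2}\le\frac12z^{3/2}(1-z)$. Using the AM–GM inequality $2\sqrt z\le\frac12+2z$ and then Bernoulli's inequality, we get

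$$
2z^2+q\;\le\; z^{3/2}\Big(2\sqrt z+\frac{1-z}2\Big)\;\le\; z^{3/2}\Big(1+\frac{3z}2\Big)\;\le\;\big(z(1+z)\big)^{3/2}.
$$

Substituting in (7) and using (5),

$$
q(s+,t\tau)\le\tfrac12V_s^{3/2}\big(z(1+z)\big)^{3/2}=\tfrac12V_{s+}^{3/2}.
$$

This completes the induction. ∎

**Sharpness.** Fix any $\epsilon$, and let $s=+\cdots+$ have length tending to infinity, so that $z\to0$. By (5) and (6), $V_{s+}\to0$ and $\rho(s+,s-)^2/\sqrt{V_{s+}}\to\frac12$. So neither the constant nor the exponent in Theorem 1 can be improved.

## 3. Proof of Theorem 2

Write $z_n=Z_{S^n}$ and $v_n=V_{S^n}$. The next lemma concerns a single channel and is not new. It is the erasure case of fast polarization [2], and the proof follows the idea of Tal [7].

**Lemma.** *Almost surely, $v_n=2^{-N^{1/2+o(1)}}$. Moreover, $z_n\to0$ with probability $1-\epsilon$.*

*Proof.* We have $z_{n+1}=z_n\pm v_n$ with a fair sign. So $(z_n)$ is a bounded martingale and converges almost surely. It follows that $v_n=|z_{n+1}-z_n|\to0$. The limit of $z_n$ therefore lies in $\{0,1\}$, and it has mean $\epsilon$. This proves the second claim.

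Let $m=\min(z_n,1-z_n)\le\frac12$, so that $v_n=m(1-m)$. The next step squares either $z_n$ or $1-z_n$. Let $B_n=1$ if it squares the smaller of the two (taken to be $z_n$ in a tie), and $B_n=0$ otherwise. Given $S^n$, the bit $B_n$ is uniform, so the $B_n$ are independent fair bits.

- If $B_n=1$, then $v_{n+1}/v_n^2=(1+m)/(1-m)\in[1,3]$.
- If $B_n=0$, then $v_{n+1}/v_n=(1-m)(2-m)\in[\frac34,2]$.

Hence $L_n=\log_2(1/v_n)$ satisfies $|L_{n+1}-2^{B_n}L_n|\le2$. Since $L_n\to\infty$ almost surely,

$$
\log_2L_{n+1}-\log_2L_n=B_n+o(1).
$$

Summing and applying the strong law of large numbers gives $\log_2L_n=n/2+o(n)$ almost surely. This is the first claim. ∎

*Proof of Theorem 2.* Apply (6) with $s=S^{n-1}$ for the lower bound, and Theorem 1 for the upper bound:

$$
\tfrac13\,v_{n-1}\;\le\;\max_{t\ne S^n}\rho(S^n,t)^2\;\le\;\tfrac12\sqrt{v_n}.
$$

By the Lemma, both ends are almost surely $2^{-N^{1/2+o(1)}}$, and so are their square roots.

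For any fixed $\alpha>0$, the exponent $N^{1/2+o(1)}$ eventually exceeds $(1+\alpha)n$. So, almost surely, the event in (2) holds for all large $n$. Its probability therefore tends to $1$. ∎

## 4. Proof of Theorem 3

As in [3, 4], we use the second-order inclusion–exclusion bound. Theorem 1 has no exceptional indices, so no information channels need to be discarded. This is why the loss of rate in (3) disappears.

Let $A\subseteq\{-,+\}^n$ be any nonempty set, and put $U=\sum_{s\in A}Z_s$ and $z_*=\max_{s\in A}Z_s$. For distinct $s,t\in A$, Theorem 1 gives $|\rho(s,t)|\le z_*^{1/4}$. Therefore

$$
\begin{aligned}
\mathbb P(E_s=E_t=1)&=Z_sZ_t+\rho(s,t)\sqrt{V_sV_t}\\
&\le\big(z_*+z_*^{1/4}\big)\sqrt{Z_sZ_t}\;\le\; z_*^{1/4}(Z_s+Z_t).
\end{aligned}
$$

The sum of these probabilities over unordered pairs is at most $|A|\,z_*^{1/4}U$. Bonferroni's inequalities now give the finite-length bound

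$$
\big(1-|A|\,z_*^{1/4}\big)\,U\le P_e(A)\le U. \tag{8}
$$

Take $A=A_{n,R}$ and choose $\gamma\in(\beta,\frac12)$. On the event $z_n\to0$ we have $z_n\le2v_n$ for all large $n$. The Lemma therefore gives

$$
\liminf_{n\to\infty}\mathbb P\big(z_n\le2^{-N^\gamma}\big)\ge1-\epsilon>R.
$$

So for large $n$, at least $\lceil NR\rceil$ indices satisfy $Z_s\le2^{-N^\gamma}$, and hence $z_*\le2^{-N^\gamma}$. Consequently, for large $n$,

$$
|A|\,z_*^{1/4}\le N\,2^{-N^\gamma/4}\le2^{-N^\beta},
$$

and (8) gives the stated bounds. Finally, (3) follows because $2^{-N^\beta}\le\delta$ for large $n$ and $P(N,R,\epsilon)$ is nondecreasing in $R$. ∎
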